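\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Repart}{\operatorname{Re}}
\newcommand{\PD}{\operatorname{PD}}

\title[The pluriharmonic Kneser theorem]{A short proof of the Kneser theorem for pluriharmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kalaj and Zhong that a
pluriharmonic map which sends a bounded Stein domain into a bounded
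domain, and is a homeomorphism between their boundaries, is a
diffeomorphism. We show directly that the Jacobian has no zeros. A zero
would produce, after a quadratic perturbation, two $n$-cycles in
$\R^{2n}$ that cross exactly once. The proof uses only textbook topology
and complex analysis, and it needs no hypothesis on the boundary of the
source. The pluriharmonic Lewy theorem follows as a corollary, without
the Milnor fibration or A'Campo's theorem. An appendix removes the Stein
hypothesis as well.
\end{abstract}
\maketitle

\section{Introduction}

How much topology is needed to prove that a pluriharmonic extension is
invertible? In the plane, very little. In Kneser's proof of the
Rad\'o--Kneser--Choquet theorem \cite{Kneser1926,Duren2004}, a zero of the
Jacobian gives a saddle of a linear combination of the components. The
level curves through the saddle run to the boundary, where they conflict
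with the prescribed values. The map is thus a local diffeomorphism, and
a degree count makes it injective. For harmonic maps in higher
dimensions the theorem is false \cite{Laugesen1996}.

Kalaj and Zhong \cite[Theorem~1.1]{KalajZhong2026} proved it for
pluriharmonic maps in every complex dimension. They first show that each
fiber has the cohomology of a point, deduce injectivity, and then obtain
nondegeneracy from singularity theory. We give a proof that follows
Kneser's order instead, so that one argument yields both conclusions.

Domains are connected open sets, and we identify $\C^n$ with $\R^{2n}$.
The open ball of radius $r$ about the origin is $B_r$, and $e_1$ is the
first coordinate vector. A real function is pluriharmonic if it is
locally the real part of a holomorphic function. A map
$F=(F_1,\ldots,F_{2n})$ into $\R^{2n}$ is pluriharmonic if every $F_j$
is; its real derivative is $DF$. Homology is singular homology with
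coefficients modulo two. The Brouwer degree is integer valued.

\subsection*{Global invertibility}

Recall that a domain is Stein if and only if it carries a smooth
strictly plurisubharmonic function $\rho$ that is an exhaustion, meaning
that all the sets $\{\rho\le c\}$ are compact \cite{Hormander1990}.

\begin{theorem}[Kneser theorem for pluriharmonic maps]\label{thm:main}
Let $\Omega\subset\C^n$ and $D\subset\R^{2n}$ be bounded domains, with
$\Omega$ Stein. Let $F:\overline\Omega\to\R^{2n}$ be a continuous map that
is pluriharmonic in $\Omega$, sends $\Omega$ into $D$, and sends
$\partial\Omega$ homeomorphically onto $\partial D$. Then $F:\Omega\to D$
is a real-analytic diffeomorphism and $F:\overline\Omega\to\overline D$ is
a homeomorphism.
\end{theorem}

This is the theorem of Kalaj and Zhong without their assumption that
$\overline\Omega$ is a topological manifold with boundary
$\partial\Omega$.

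\smallskip
\noindent\emph{Sketch of the proof.}
If $DF$ is singular somewhere, we may assume that $F(0)=0$ and that
$F_1$ is critical at $0$. Add to $F_1$ a generic pluriharmonic quadratic
form multiplied by a small $\varepsilon>0$. The resulting function $v$
has a nondegenerate saddle at $0$, and $|\nabla v|$ is at least a fixed
multiple of $\varepsilon$ on a fixed shell. Near the saddle lie two
linked $(n-1)$-spheres, one in $\{v<0\}$ and one in $\{v>0\}$.

By Morse theory, the first sphere can be moved out to the shell within
$\{v<0\}$. There the gradient flow lowers it by a fixed multiple of
$\varepsilon$. This margin allows us to replace $v$ by the first
component of a continuous map $f$ that is close to $F$ and has the same
injectivity property at the boundary. The image of the lowered cycle
under $f$ lies in a convex part of the target, so it bounds. Morse theory
also moves the lowered cycle arbitrarily close to $\partial\Omega$, where
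$f$ has an approximate inverse. It follows that the sphere bounds in
$\{v<0\}$, once $v$ is extended continuously to $\R^{2n}$. Likewise the
second sphere bounds in $\{v>0\}$. This gives two $n$-cycles in $\R^{2n}$
that cross only at the saddle, which is impossible.

\begin{corollary}[Self-maps of the ball \cite{KalajZhong2026}]\label{cor:ball}
A continuous map $\overline B_1\to\C^n$ that is pluriharmonic in $B_1$ and
restricts to a homeomorphism of $\partial B_1$ onto itself is a
real-analytic diffeomorphism of $B_1$ onto itself.
\end{corollary}

The Stein condition enters only through Lemma~\ref{lem:escape}.
Appendix~\ref{app:general}, which is not needed for the other results,
proves that lemma for all domains and so gives the following extension.

\begin{theorem}[Arbitrary sources]\label{thm:general}
Theorem~\ref{thm:main} holds for every bounded domain
$\Omega\subset\C^n$.
\end{theorem}

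\subsection*{Local nondegeneracy}

Lewy \cite{Lewy1936} showed that an injective planar harmonic map has
nonzero Jacobian. The pluriharmonic analogue was studied by Naser
\cite{Naser1973} and proved by Kalaj in $\C^2$ \cite{Kalaj2026}. Zhong and
Wang \cite{ZhongWang2026} proved it in all dimensions, using the Milnor
fibration and A'Campo's theorem on the monodromy \cite{ACampo1973}. It is
an ingredient of the global proof in \cite{KalajZhong2026}. Here it is a
consequence.

\begin{corollary}[Lewy theorem for pluriharmonic maps]\label{cor:lewy}
If a pluriharmonic map $F$ into $\R^{2n}$ is injective near a point
$p\in\C^n$, then $DF(p)$ is invertible.
\end{corollary}

\subsection*{Earlier work and sources of the method}

Two ideas are taken from \cite{KalajZhong2026}. One is to apply the index
bound of Andreotti and Frankel \cite{AndreottiFrankel1959} to a
pluriharmonic function perturbed by an exhaustion; our
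Lemma~\ref{lem:escape} is a dual form of
\cite[Lemma~2.1]{KalajZhong2026}. The other is to combine degree one with
Poincar\'e duality, which gives Hopf's classical inverse homomorphism.
Lemma~\ref{lem:degree} follows Leray's proof of the Jordan separation
theorem \cite[Section~5]{Deimling1985}. The limit of rescaled graphs in
Lemma~\ref{lem:quadratic} is an instance of MacPherson's graph
construction. Such limits are familiar from the theory of vanishing
cycles and from the study of Morse perturbations of nonisolated
singularities \cite{Ginsburg1986,Liao2018,MaximRodriguezWang2020}. We
need only their dimension.

What is new is the use of a quadratic perturbation with a gradient bound
of order $\varepsilon$, together with Lemmas~\ref{lem:boundary}
and~\ref{lem:approx}. These replace the \v{C}ech comparison of half-space
sections and the recovery of point fibers in \cite{KalajZhong2026}. The
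proof therefore does without Brown's collar theorem, Bia\l ynicki-Birula's
mapping theorem, the triangulation of real-analytic sets, the
Borel--Haefliger class, the Milnor fibration, and A'Campo's theorem.

\section{Sublevel sets in the source}\label{sec:morse}

\begin{lemma}\label{lem:escape}
Let $v$ be a bounded real pluriharmonic function on a bounded Stein
domain $\Omega\subset\C^n$. Let $t\in\R$, put
$\Omega_t=\{z\in\Omega:v(z)<t\}$, and let $K\subset\Omega$ be compact. Then
every $(n-1)$-cycle $\sigma$ in $\Omega_t$ is homologous in $\Omega_t$ to a
cycle in $\Omega_t\setminus K$.
\end{lemma}

\begin{proof}
We may assume that $\sigma\ne0$ and that $K$ contains its support. Choose
$\eta>0$ with $v<t-2\eta$ on $\sigma$. Let $\rho$ be a smooth strictly
plurisubharmonic exhaustion of $\Omega$, and put
\[
 w=v-\tau\rho+\lambda,
\]
where $\tau>0$ and the real linear function $\lambda$ are so small that
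the open set $N=\{z\in\Omega:|w(z)-v(z)|<\eta\}$ contains $K$. By Sard's
theorem, $\lambda$ can be chosen so that $w$ is a Morse function.

The function $-w$ is a strictly plurisubharmonic exhaustion. In
particular, the Hessian of $w$ has negative trace on every complex line.
A real subspace on which it is positive definite thus contains no complex
line, and has dimension at most $n$. Hence all critical points of $w$
have index at least $n$.

Choose regular values $a<b$ of $w$ with $a<\min_Kw$ and
$\max_\sigma w<b<t-\eta$. Since $\{a\le w\le b\}$ is compact, the set
$P=\{w\le b\}$ is obtained from $\{w\le a\}$, up to homotopy, by attaching
one cell of dimension $j$ for each critical point of index $j$ between
the two levels \cite[Section~3]{Milnor1963}. Therefore
$H_{n-1}(P,\{w\le a\})=0$. As $\{w\le a\}$ misses $K$, the class of
$\sigma$ vanishes in
\[
 H_{n-1}(P,P\setminus K)\cong
 H_{n-1}\bigl(P\cap N,(P\cap N)\setminus K\bigr),
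\]
where the isomorphism is excision. Since $P\cap N\subset\Omega_t$, it
vanishes in $H_{n-1}(\Omega_t,\Omega_t\setminus K)$ too. The exact sequence
of this pair gives the assertion.
\end{proof}

\section{Critical points and quadratic perturbations}\label{sec:saddle}

A critical point of a pluriharmonic function need not be isolated. The
next lemma makes it nondegenerate, with a gradient bound on a shell that
does not depend on the size of the perturbation.

We use three basic facts about complex analytic sets
\cite[Chapter~1]{Chirka1989}. The closure of the difference of two
analytic sets is analytic. A nowhere dense analytic subset of an analytic
set of pure dimension $d$ has dimension less than $d$. An analytic set of
dimension at most $n$ is a countable union of complex manifolds of
dimension at most $n$.

\begin{lemma}\label{lem:quadratic}
Let $u$ be real and pluriharmonic in $B_R\subset\C^n$, with $du(0)=0$.
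There are a pluriharmonic quadratic form $g$ and numbers $r,s>0$, with
$2s<\min(r,R-r)$, such that for all sufficiently small $\varepsilon>0$ the
origin is a nondegenerate critical point of $u+\varepsilon g$ of index
$n$, and
\begin{equation}\label{eq:shell}
 |\nabla(u+\varepsilon g)(z)|\ge s\varepsilon
 \qquad\text{for } r-2s\le|z|\le r+2s.
\end{equation}
\end{lemma}

\begin{proof}
The map $h=(\partial u/\partial z_1,\ldots,\partial u/\partial z_n)$ is
holomorphic. We take $g(z)=\Repart(z^TSz)$ for a complex symmetric matrix
$S$ to be chosen, so that
$|\nabla(u+\varepsilon g)(z)|=2|h(z)+\varepsilon Sz|$.

Let $\Gamma$ be the closure in $B_R\times\C^n\times\C$ of the complex
$(n+1)$-manifold
\[
 \{(z,\xi,t):h(z)=t\xi\}\setminus\{t=0\}.
\]
Then $\Gamma$ is analytic of pure dimension $n+1$, and its intersection
with $\{t=0\}$ is nowhere dense in it. Hence
\[
 \Lambda=\{(z,\xi):z\ne0,\ (z,\xi,0)\in\Gamma\}
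\]
is a countable union of complex manifolds $\Lambda_j$ of dimension at
most $n$. For $z\ne0$, the linear map $S\mapsto Sz$ from the symmetric
matrices to $\C^n$ is onto. By the parametric form of Sard's theorem
\cite[Chapter~2, \S3]{GuilleminPollack1974}, for almost every $S$ the
origin is a regular value of $(z,\xi)\mapsto\xi+Sz$ on every $\Lambda_j$.
Fix an invertible $S$ with this property. The zeros on each $\Lambda_j$
are isolated, so $(z,-Sz)\in\Lambda$ for only countably many $z$. Choose
$r\in(0,R)$ such that none of these points has $|z|=r$.

We claim that, for some small $s$, \eqref{eq:shell} holds for all
$0<\varepsilon<s$. Otherwise there are positive $\varepsilon_j\to0$ and
points $z_j\to z$, with $|z|=r$, such that
$h(z_j)/\varepsilon_j+Sz_j\to0$. The points
$(z_j,h(z_j)/\varepsilon_j,\varepsilon_j)$ of $\Gamma$ then converge to
$(z,-Sz,0)$, contrary to the choice of $r$.

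Finally, the quadratic part of $u$ at $0$ is $\Repart(z^TS_0z)$ with $S_0$
symmetric. Since $\det S\ne0$, the polynomial $\det(S_0+\varepsilon S)$ has
only finitely many zeros. For small $\varepsilon>0$ the real form
$\Repart(z^T(S_0+\varepsilon S)z)$ is therefore nondegenerate. It changes
sign under $z\mapsto iz$, so its index is $n$.
\end{proof}

The contradiction will come from the classical fact that two $n$-cycles
in $\R^{2n}$ cannot cross exactly once. We use it in the following form.

\begin{lemma}\label{lem:link}
Let $A_-$ and $A_+$ be closed $n$-discs centered at $0$ in complementary
linear subspaces of $\R^{2n}$. Let $v:\R^{2n}\to\R$ be continuous, with
$v\le0$ on $A_-$ and $v\ge0$ on $A_+$. Then it cannot happen that
$\partial A_-$ bounds in $\{v<0\}$ and $\partial A_+$ bounds in $\{v>0\}$.
\end{lemma}

\begin{proof}
Regard the discs as chains, and suppose that
$\partial A_\pm=\partial c_\pm$ with $c_\pm$ in $\{\pm v>0\}$. The map
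$\mu(x,y)=x-y$ sends the product cycle $(A_-+c_-)\times(A_++c_+)$ to a
$2n$-cycle $Z$ in $\R^{2n}$. Each term of the product other than
$A_-\times A_+$ lies in $\{v(x)<v(y)\}$, where $\mu\ne0$. Moreover, $\mu$
maps $A_-\times A_+$ homeomorphically onto a neighborhood of $0$. Thus $Z$
represents the nonzero element of
$H_{2n}(\R^{2n},\R^{2n}\setminus\{0\})$. This contradicts
$H_{2n}(\R^{2n})=0$.
\end{proof}

\section{Boundary degree and cycles near the boundary}\label{sec:boundary}

In this section $\Omega$ is any bounded domain in $\R^m$, and the maps are
merely continuous. We first express the boundary hypothesis without
naming a target.

\begin{definition}
A continuous map $f:\overline\Omega\to\R^m$ is \emph{admissible} if
$f(x)\ne f(b)$ whenever $b\in\partial\Omega$ and
$x\in\overline\Omega\setminus\{b\}$.
\end{definition}

An admissible map embeds the compact set $\partial\Omega$. By Tietze's
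theorem there is a continuous map $G:\R^m\to\R^m$ with
\begin{equation}\label{eq:G}
 G(f(b))=b\qquad(b\in\partial\Omega).
\end{equation}

\begin{lemma}\label{lem:degree}
If $f$ is admissible, then $f(\Omega)$ is a component of
$\R^m\setminus f(\partial\Omega)$, and $f:\Omega\to f(\Omega)$ is a proper
map of degree $\pm1$.
\end{lemma}

\begin{proof}
The connected set $f(\Omega)$ lies in one component $\Delta_0$ of
$\R^m\setminus f(\partial\Omega)$. The preimage of a compact subset of
$\Delta_0$ is closed in $\overline\Omega$ and misses $\partial\Omega$, so
$f:\Omega\to\Delta_0$ is proper. For $p\in\Omega$, \eqref{eq:G} and the
product formula for the Brouwer degree \cite[Theorem~5.1]{Deimling1985}
give
\[
 1=\deg(G\circ f,\Omega,p)
  =\sum_\Delta\deg(f,\Omega,\Delta)\deg(G,\Delta,p),
\]
where $\Delta$ runs over the bounded components of
$\R^m\setminus f(\partial\Omega)$. Only $\Delta_0$ can contribute. Hence
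$\deg(f,\Omega,\Delta_0)=\pm1$, and in particular $f(\Omega)=\Delta_0$.
\end{proof}

Let $V\subset f(\Omega)$ be open and put $U=f^{-1}(V)\subset\Omega$. The
Poincar\'e duality isomorphisms $\PD:H_c^{m-j}\to H_j$ of these two
manifolds \cite[Section~3.3]{Hatcher2002} define the transfer
\[
 f^!=\PD_U\circ f^*\circ\PD_V^{-1}:H_j(V)\longrightarrow H_j(U).
\]
It commutes with the maps induced by inclusions of open subsets of
$f(\Omega)$ and of their preimages, because $\PD$ and $f^*$ do. Since the
degree is odd over every point of $V$, the proper map $f:U\to V$ preserves
the fundamental class modulo two. Naturality of the cap product then
gives
\begin{equation}\label{eq:transfer}
 f_*f^!=\operatorname{id}.
\end{equation}

\begin{lemma}\label{lem:boundary}
Let $f$ be admissible, let $V\subset f(\Omega)$ be open, and put
$U=f^{-1}(V)$. Let $\gamma\in H_j(U)$ satisfy $f_*\gamma=0$ in $H_j(V)$.
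Suppose that, for every compact $K\subset\Omega$, the class $\gamma$ has a
representative in $U\setminus K$. Then $\gamma$ maps to zero in $H_j(W)$
for every open set $W\subset\R^m$ containing $\overline U$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $W$ contains the $\delta$-neighborhood of $U$.
By \eqref{eq:G},
\[
 C=\{x\in\overline\Omega:|G(f(x))-x|\ge\delta\}
\]
is a compact subset of $\Omega$. By properness, so is $K=f^{-1}(f(C))$. Put
$V'=V\setminus f(C)$ and $U'=f^{-1}(V')=U\setminus K$. For $x\in U'$ the
segment from $x$ to $G(f(x))$ lies in $W$. Since $f(U')=V'$, the inclusion
$U'\to W$ is homotopic to the composition
\[
 U'\xrightarrow{\ f\ }V'\xrightarrow{\ G\ }W.
\]
It therefore annihilates the kernel of $f_*:H_j(U')\to H_j(V')$.

By hypothesis, $\gamma$ is the image of a class $\gamma'\in H_j(U')$. By
\eqref{eq:transfer}, the class $\gamma'-f^!f_*\gamma'$ belongs to that
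kernel, so it maps to zero in $H_j(W)$. Its image in $H_j(U)$ is
$\gamma-f^!f_*\gamma=\gamma$.
\end{proof}

An arbitrary small perturbation can destroy admissibility, but a dense
set of directions preserves it.

\begin{lemma}\label{lem:approx}
Let $F$ be admissible. Every continuous real function on
$\overline\Omega$ is a uniform limit of continuous functions $k$ such that
$F+\varepsilon ke_1$ is admissible for all sufficiently small
$\varepsilon>0$, the threshold depending on $k$.
\end{lemma}

\begin{proof}
Consider the continuous real functions $k$ for which there is a constant
$L$ with
\[
 |k(x)-k(b)|\le L|F(x)-F(b)|
 \qquad(x\in\overline\Omega,\ b\in\partial\Omega).
\]
For such a function, $F+\varepsilon ke_1$ is admissible when
$\varepsilon L<1$, by the triangle inequality. These functions form an
algebra containing the constants and the components of $F$. The algebra
also contains every continuous function with compact support
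$K\subset\Omega$, because $F(K)$ and $F(\partial\Omega)$ are disjoint
compact sets. The components of $F$ separate the points of
$\partial\Omega$, and the compactly supported functions separate an
interior point from any other point. The Stone--Weierstrass theorem
completes the proof.
\end{proof}

\section{Proof of the global theorem and consequences}\label{sec:proof}

\subsection{Nonvanishing of the Jacobian}

\begin{proposition}\label{prop:jacobian}
Let $\Omega\subset\C^n$ be a bounded Stein domain. If
$F:\overline\Omega\to\R^{2n}$ is admissible and pluriharmonic in $\Omega$,
then $DF$ is invertible throughout $\Omega$.
\end{proposition}

\begin{proof}
Suppose not. After translations and a rotation of the target, we have
$0\in\Omega$, $F(0)=0$ and $dF_1(0)=0$. The set $F(\Omega)$ is open by
Lemma~\ref{lem:degree}. Choose an open ball $Q$ centered at $0$ with
$\overline Q\subset F(\Omega)$, and then $R>0$ with
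$\overline B_R\subset\Omega$ and $F(\overline B_R)\subset Q$.

Apply Lemma~\ref{lem:quadratic} to $F_1$ to obtain $g,r,s$. Next take $k$
from Lemma~\ref{lem:approx} with $|k-g|<s^2/3$ on $\overline\Omega$. None of
these choices depends on $\varepsilon$. Put
\[
 v=F_1+\varepsilon g,\qquad f=F+\varepsilon ke_1,\qquad
 \eta=s^2\varepsilon/3.
\]
Fix $\varepsilon>0$ so small that the conclusions of
Lemma~\ref{lem:quadratic} hold, $f$ is admissible,
$f(\overline B_R)\subset Q$, and $f(\partial\Omega)$ misses $Q$. Since $Q$
is connected and meets $f(\Omega)$, Lemma~\ref{lem:degree} shows that it
lies in $f(\Omega)$. Thus
\begin{equation}\label{eq:close}
 f(\overline B_R)\subset Q\subset f(\Omega),\qquad
 |f_1-v|<\eta\quad\text{on }\overline\Omega.
\end{equation}
Extend $v$ from $\overline\Omega$ to a continuous function on $\R^{2n}$,
and set
\[
 W=\{x\in\R^{2n}:v(x)<0\},\qquad
 V=\{y\in f(\Omega):y_1<-2\eta\},\qquad U=f^{-1}(V).
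\]
The inequality in \eqref{eq:close} gives
\begin{equation}\label{eq:sandwich}
 \{z\in\Omega:v(z)<-3\eta\}\subset U,\qquad \overline U\subset W.
\end{equation}

Let $A_-,A_+\subset B_r$ be closed $n$-discs centered at $0$ in the
negative and positive subspaces of the Hessian of $v$ at $0$. Take them
so small that $\pm v>0$ on $A_\pm\setminus\{0\}$. We show that
$\partial A_-$ bounds in $W$.

Apply Lemma~\ref{lem:escape} in the ball $B_{r+s}$, with $K=\overline B_r$
and $t=0$. It shows that $\partial A_-$ is homologous in $W$ to a cycle in
$W\cap\{r<|z|<r+s\}$. Move this cycle for time $s$ along the unit vector
field $-\nabla v/|\nabla v|$. The trajectories stay in the shell of
\eqref{eq:shell}, so $v$ decreases along each of them by at least
$s^2\varepsilon=3\eta$. Hence $\partial A_-$ is homologous in $W$ to a cycle
$\sigma$ in $B_R\cap\{v<-3\eta\}$.

By \eqref{eq:sandwich}, $\sigma$ defines a class $\gamma\in H_{n-1}(U)$.
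Lemma~\ref{lem:escape}, now applied in $\Omega$ with $t=-3\eta$, shows that
$\gamma$ has a representative outside any given compact subset of
$\Omega$. The cycle $f(\sigma)$ lies in the convex set
$Q\cap\{y_1<-2\eta\}\subset V$, so $f_*\gamma=0$. This is also true for
$n=1$, since $\sigma$, like $\partial A_-$, then consists of an even number
of points. By Lemma~\ref{lem:boundary}, $\sigma$ bounds in $W$, and so does
$\partial A_-$.

The gradient bound and \eqref{eq:close} remain valid when $v$ is replaced
by $-v$ and $f$ by the admissible map $(-f_1,f_2,\ldots,f_{2n})$. The same
argument therefore shows that $\partial A_+$ bounds in $\{v>0\}$. This
contradicts Lemma~\ref{lem:link}.
\end{proof}

\subsection{Global and local invertibility}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $F$ is admissible because $D$ and $\partial D$ are disjoint. By
Lemma~\ref{lem:degree}, $F(\Omega)$ is a component of
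$\R^{2n}\setminus\partial D$. It lies in $D$, which is connected, so it
equals $D$. By Proposition~\ref{prop:jacobian}, $\det DF$ has a constant
nonzero sign on $\Omega$. Each $y\in D$ therefore has exactly
$|\deg(F,\Omega,y)|=1$ preimage. The real-analytic inverse function theorem
makes $F:\Omega\to D$ a real-analytic diffeomorphism. Finally,
$F:\overline\Omega\to\overline D$ is a continuous bijection between compact
sets, and so is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Call the map $F$. For each unit vector $e$, the harmonic function
$\langle F,e\rangle$ is nonconstant and at most $1$ on the sphere. It is
thus less than $1$ in $B_1$. Hence $F(B_1)\subset B_1$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lewy}]
On a small closed ball about $p$ the map is injective, hence admissible.
Apply Proposition~\ref{prop:jacobian}.
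\end{proof}

\appendix

\section{Sources that are not Stein}\label{app:general}

We need two further classical results. Every domain
$\Omega\subset\C^n$ is an open subset of its envelope of holomorphy
$\widetilde\Omega$. This is a connected Stein manifold, with a local
biholomorphism to $\C^n$ that is the identity on $\Omega$, to which all
holomorphic functions on $\Omega$ extend
\cite[Section~5.4]{Hormander1990}. Also, every connected unbranched
covering of a Stein manifold is Stein \cite{Stein1956}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to prove Lemma~\ref{lem:escape} when $\Omega$ is not assumed to
be Stein. Extending the coefficients of $\partial v$ gives a holomorphic
one-form $\omega$ on $\widetilde\Omega$, which is closed by the identity
theorem. Let $M$ be the covering of $\widetilde\Omega$ associated with the
kernel of the period homomorphism $\pi_1(\widetilde\Omega)\to\R$ of
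$\omega+\overline\omega$. Then $M$ is Stein, and its projection
$\pi:M\to\C^n$ is a local biholomorphism. Since
$\omega+\overline\omega=dv$ on $\Omega$, the inclusion of $\Omega$ lifts to
an open embedding in $M$. A suitable primitive of the pullback of
$\omega+\overline\omega$ is a pluriharmonic extension of $v$ to $M$.

Compose a strictly plurisubharmonic exhaustion of $M$ with a rapidly
increasing convex function. This gives a positive strictly
plurisubharmonic exhaustion $\rho$ for which $(|v|+|\pi|)/\rho$ tends to
zero at infinity in $M$. Put
\[
 w=v-\tau\rho+\lambda\circ\pi.
\]
For every $\tau>0$ and every real linear $\lambda$, the function $-w$ is a
strictly plurisubharmonic exhaustion of $M$. Since $\pi$ provides local
coordinates, $w$ is a Morse function for almost every $\lambda$. The proof
of Lemma~\ref{lem:escape} now applies, with the sublevel sets of $w$ taken
in $M$. The neighborhood $N=\{z\in\Omega:|w(z)-v(z)|<\eta\}$ of $K$ is still
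taken in $\Omega$, so excision gives the conclusion in $\Omega_t$.
\end{proof}

\section*{AI declaration}
The arguments and the text of this paper were produced by Claude
(Anthropic).

\end{document}
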